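\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[A short proof of continuous dependence for NLS]
{A Short Proof of Continuous Dependence for the Nonlinear
Schr\"odinger Equation in $H^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Yang and Cao proved that the solution of $i\partial_tu+\Delta u=g(u)$ in
$\R^N$ is a continuous function of its initial value in $H^s$, for subcritical
and critical nonlinearities of limited smoothness, and a locally Lipschitz
function if $g$ is somewhat smoother. We give a short proof of their whole
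theorem, valid for every $s>0$. It uses no fractional Leibniz or chain rule and
no Strichartz estimate for non-admissible pairs, and it treats the subcritical
case, the critical case and the case $s\geq N/2$ together.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Nonlinear Schr\"odinger equation; Continuous
dependence; Besov spaces.}

\section{INTRODUCTION}

We study the Cauchy problem
\begin{equation}\label{nls}
 i\partial_tu+\Delta u=g(u),\qquad u(0)=\phi\in H^s(\R^N),
\end{equation}
where $N\geq1$, $s>0$ and $g(u)=\lambda_0u+g_1(u)$ with $\lambda_0\in\C$.
Throughout, $m$ is the integer with $m-1<s\leq m$ (it is written $[s]+1$ in
\cite{DYC}), and derivatives on $\C=\R^2$ are taken in the real sense. The
function $g_1$ belongs to the following class.

\begin{defn}[\cite{DYC}]\label{class}
Let $\alpha>0$ and $\alpha(N-2s)\leq4$. A function $f\in C^m(\C,\C)$ with
$f(0)=0$ belongs to $\mathcal C(\alpha,s)$ in each of three situations:
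\begin{itemize}
\item[(a)] $s\leq N/2$ and $f$ is a polynomial in $z,\bar z$ of degree
$\alpha+1$;
\item[(b)] $s\leq N/2$, $\alpha>m-1$, and for all $z,z'\in\C$
\begin{gather}
 |D^kf(z)|\leq C|z|^{\alpha+1-k}\qquad(0\leq k\leq m),\label{class1}\\
 |D^mf(z)-D^mf(z')|\leq
 C|z-z'|^{\min(\alpha+1-m,1)}(|z|+|z'|)^{\max(\alpha-m,0)};\label{class2}
\end{gather}
\item[(c)] $s>N/2$.
\end{itemize}
\end{defn}

Local solutions of \eqref{nls} were constructed by Cazenave and Weissler
\cite{CW} and by Kato \cite{K2}. Their contraction takes place in Lebesgue
norms, so it gives continuity of the flow only with values in
$H^{s-\varepsilon}$. Cazenave, Fang and Han \cite{CFH} removed the loss for
$0<s<\min\{1,N/2\}$, and Dai, Yang and Cao \cite{DYC} removed it for $s>1$ and
for $s\geq N/2$. The proof in \cite{DYC} has four cases: subcritical, critical,
$s=N/2$ and $s>N/2$. It estimates fractional derivatives of $g(u)-g(v)$ term by
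term. In the critical case it also needs Strichartz estimates for
non-admissible pairs and, for integer $s$, an adaptation of the exotic spaces
of Tao and Visan \cite{TV}.

Later work on equations with variable coefficients also relies on fractional
difference estimates \cite{AKC,I} and, in the critical case, on non-admissible
pairs \cite{I}. For pure powers the smoothness assumption can be weakened
\cite{UW,CFH2,PT}; we do not pursue this. A different route to continuity is
the abstract theorem of Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}.
It requires an estimate of some order above $s$, which the chain rule does not
supply when $s=m$ and $g$ is only $C^m$, and it does not address Lipschitz
dependence in $H^s$.

\begin{defn}
A pair $(q,r)\in[2,\infty]^2$ is \emph{admissible} if
$\frac2q=N(\frac12-\frac1r)$ and $(q,r,N)\neq(2,\infty,2)$. A \emph{solution}
of \eqref{nls} on an interval $I\ni0$ is a function $u\in C(I,H^s)$ that lies
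in $L^q_{loc}(I,B^s_{r,2})$ for all admissible $(q,r)$ and satisfies
\begin{equation}\label{duhamel}
 u(t)=\Gamma_\phi u(t):=e^{it\Delta}\phi
 -i\int_0^te^{i(t-t')\Delta}g(u(t'))\,dt'.
\end{equation}
\end{defn}

Our aim is a short proof of the following result. For $s>1$ or $s\geq N/2$ it
is the main theorem of \cite{DYC}.

\begin{thm}\label{main}
Let $N\geq1$, $s>0$ and $g_1\in\mathcal C(\alpha,s)$. For each $\phi\in H^s$,
problem \eqref{nls} has a unique maximal solution $u$, defined on an interval
$(-T_{min}(\phi),T_{max}(\phi))$. Let $[-S,T]\ni0$ be a compact subinterval
and let $(q,r)$ be admissible.
\begin{itemize}
\item[(i)] The functions $T_{min},T_{max}:H^s\to(0,\infty]$ are lower
semicontinuous.
\item[(ii)] If $\phi_n\to\phi$ in $H^s$, the corresponding solutions converge
to $u$ in $L^q((-S,T),B^s_{r,2})$, and in particular in $C([-S,T],H^s)$.
\item[(iii)] In situation {\rm(a)}, in situation {\rm(b)} with $\alpha\geq m$,
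and in situation {\rm(c)} with $g_1\in C^{m+1}$, the solution map is Lipschitz
from a neighborhood of $\phi$ in $H^s$ to $L^q((-S,T),B^s_{r,2})$.
\end{itemize}
\end{thm}

\begin{cor}\label{power}
Let $g(u)=\lambda_0u+\lambda_1|u|^\alpha u$, where $\lambda_0,\lambda_1\in\C$,
$\alpha>0$ and $\alpha(N-2s)\leq4$. Then {\rm(i)} and {\rm(ii)} hold if
$\alpha$ is an even integer or $\alpha>m-1$, and {\rm(iii)} holds if $\alpha$
is an even integer or $\alpha\geq m$.
\end{cor}

\begin{rem}
The proof of (i) and (ii) does not use \eqref{class2}, which is needed in
\cite{DYC} for the critical case with integer $s$. Existence and uniqueness are
known; we include them because they follow from the same estimates.
\end{rem}

Like \cite{CFH,DYC}, we follow Kato's $H^1$ argument \cite{K1} and bound a
difference of nonlinear terms by a Lipschitz term plus a remainder,
\[
 \|f(v)-f(u)\|_Y\leq A(\|u\|_X+\|v\|_X)^\alpha\|v-u\|_X+K(u,v),
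\]
where $X,Y$ are Besov spaces of order $s$. Four observations shorten the proof.
\begin{enumerate}
\item We take for $K$ the \emph{least} possible remainder. It vanishes when
$\|v\|_X\geq2\|u\|_X$, and therefore $K(u,v)\leq C\|u\|_X^{\alpha+1}$ for all
$v$. Dominated convergence in time then applies directly. No preliminary
convergence in a critical norm is needed, so the critical case requires no
extra work.
\item For $s<m$ we never differentiate $f(v)-f(u)$. Its low frequencies are
controlled by Lebesgue norms, and at high frequencies $f(v)$ and $f(u)$ are
estimated separately.
\item The Lipschitz estimate is the bound $\|F(U)\|_Y\leq C\|U\|_X^{\alpha+1}$
applied to a difference quotient $F$ of $f$.
\item By Taylor's formula, all three situations of Definition \ref{class}
reduce to finite sums of power-like terms.
\end{enumerate}
The tools are classical. The estimate of integer order is Moser's \cite{M}.
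The passage to fractional order is a hands-on form of the nonlinear
interpolation of Peetre \cite{P} and Tartar \cite{T}; its use for continuity
goes back to Bona and Scott \cite{BS}, and the frequency splitting in (2) is
close to the argument of \cite{ABITZ}. Dominating a positive part by a fixed
function, as in (1), is the device of Brezis and Lieb \cite{BL}. For another
treatment of the critical remainder when $s=2$, see \cite[Section 5]{CFH2}.

Section 2 contains the reduction (4) and the standard inequalities that we
need. Theorem \ref{main} is proved in Section 3.

\section{Notation and preliminaries}

\subsection{Nonlinearities of power type}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $p'$ for the conjugate
exponent, and $x^+=\max\{x,0\}$. By convention $0^0=1$.

\begin{defn}\label{type}
Let $\alpha\geq0$ and $\alpha(N-2s)\leq4$. A function $f\in C^m(\C^d,\C)$ is of
\emph{type $\alpha$}, with constant $L$, if for $0\leq k\leq m$
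\[
 |D^kf(z)|\leq L|z|^{\alpha+1-k}\ \text{ when }k\leq\alpha+1,\qquad
 D^kf\equiv0\ \text{ when }k>\alpha+1.
\]
It is of \emph{Lipschitz type $\alpha$} if in addition, for $0\leq k\leq m$,
$D^kf$ is constant when $k>\alpha$, and
\begin{equation}\label{liptype}
 |D^kf(z)-D^kf(z')|\leq C(|z|+|z'|)^{\alpha-k}|z-z'|
 \quad\text{when }k\leq\alpha.
\end{equation}
\end{defn}

Only $d=1,2$ will occur. For $k<m$, \eqref{liptype} is automatic by the mean
value theorem. A homogeneous polynomial of degree $\alpha+1$ is of Lipschitz
type $\alpha$.

\begin{lem}\label{reduction}
Let $g$ be as in Theorem \ref{main} and let $M>0$. There are finitely many
functions $f_\nu$, of types $\alpha_\nu$, such that $g=\sum_\nu f_\nu$ on $\C$
if $s\leq N/2$, and on $\{|z|\leq M\}$ if $s>N/2$. Under the hypotheses of
Theorem \ref{main}{\rm(iii)}, they can all be taken of Lipschitz type.
\end{lem}

\begin{proof}
In situation (a), split $g$ into its homogeneous parts. In situation (b), take
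$\lambda_0z$ and $g_1$; if $\alpha\geq m$, then \eqref{class2} is
\eqref{liptype} for $k=m$. In situation (c), put $l=m+1$ if $g\in C^{m+1}$ and
$l=m$ otherwise. Let $Q$ be the Taylor polynomial of $g$ at $0$ of order $l-1$,
and let $\zeta\in C_c^\infty(\C)$ equal $1$ on $\{|z|\leq M\}$. Take the
homogeneous parts of $Q$ together with $f=\zeta\,(g-Q)$. Since $D^lf$ is
bounded and $D^kf(0)=0$ for $k<l$, we have $|D^kf(z)|\leq C|z|^{l-k}$ for
$k\leq l$. Thus $f$ is of type $l-1$, and of Lipschitz type if $l=m+1$.
\end{proof}

Given $\alpha$ as in Definition \ref{type}, fix $s_0\in(0,s]$ with $s_0<N/2$
and $\alpha(N-2s_0)\leq4$: take $s_0=s$ if $s<N/2$, and $s_0$ close to $N/2$
otherwise. As in \cite{CW}, set
\[
 \rho=\frac{N(\alpha+2)}{N+\alpha s_0},\quad
 \sigma=\frac{N(\alpha+2)}{N-2s_0},\quad
 \frac1\gamma=\frac{\alpha(N-2s_0)}{4(\alpha+2)},\quad
 \theta=1-\frac{\alpha(N-2s_0)}4.
\]
Then $(\gamma,\rho)$ is admissible, $2\leq\rho<\sigma<\infty$, and
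\begin{equation}\label{exponents}
 \frac1\sigma=\frac1\rho-\frac{s_0}N,\qquad
 \frac1{\rho'}=\frac\alpha\sigma+\frac1\rho,\qquad
 \frac1{\gamma'}=\theta+\frac{\alpha+1}\gamma.
\end{equation}
Moreover $\theta\geq0$, and
\begin{equation}\label{critical}
 \theta=0\quad\Longrightarrow\quad\alpha>0\ \text{ and }\ \gamma<\infty.
\end{equation}
We put $X=B^s_{\rho,2}$ and $Y=B^s_{\rho',2}$.

\subsection{Basic harmonic analysis}
Let $\chi\in C_c^\infty(\R^N)$ equal $1$ near the origin. For $j\geq0$ let
$P_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$, and put
$\Delta_0=P_0$ and $\Delta_j=P_j-P_{j-1}$ for $j\geq1$. These operators are
bounded on each $L^p$ uniformly in $j$, and
$\|u\|_{B^s_{p,2}}=\|(2^{js}\|\Delta_ju\|_p)_{j\geq0}\|_{\ell^2}$. Bernstein's
inequalities give
\begin{equation}\label{bernstein}
 \|\Delta_ju\|_{W^{m,p}}\leq C2^{jm}\|\Delta_ju\|_p,\qquad
 \|\Delta_ju\|_p\leq C2^{-jm}\|u\|_{W^{m,p}}.
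\end{equation}
Since $2\leq\rho<\sigma<\infty$, the standard embeddings
\cite[Theorems 6.2.3, 6.4.4 and 6.5.1]{BeL} give
\begin{equation}\label{embed}
 X\hookrightarrow H^{s,\rho}\hookrightarrow L^\rho\cap L^\sigma,\qquad
 H^{s,\rho'}\hookrightarrow Y,
\end{equation}
where $H^{m,p}=W^{m,p}$ for $1<p<\infty$. We also use the Gagliardo--Nirenberg
inequality \cite{N}: for $|\beta|=j\leq m$,
\begin{equation}\label{GN}
 \|\partial^\beta u\|_{r_j}\leq
 C\|u\|_\sigma^{1-j/m}\|u\|_{W^{m,\rho}}^{j/m},
 \qquad\frac1{r_j}=\frac{1-j/m}\sigma+\frac{j/m}\rho.
\end{equation}
Finally, we recall a familiar fact about weak convergence.

\begin{lem}\label{weak}
Let $1<b\leq\infty$ and $0\leq G\in L^{b'}$. If $h_n\geq0$ is bounded in $L^b$
and $h_n\to0$ a.e., then $\int h_nG\to0$.
\end{lem}

\begin{proof}
For $b=\infty$ use dominated convergence. For $b<\infty$ and $\kappa>0$,
dominated convergence applies on $\{h_n\leq\kappa G^{b'-1}\}$, and elsewhere
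$h_nG\leq\kappa^{1-b}h_n^b$. Let $n\to\infty$ and then $\kappa\to\infty$.
\end{proof}

\subsection{Estimates of integer order}

\begin{lem}\label{integer}
Let $f$ be of type $\alpha$. With constants that depend on $f$ only through
$L$,
\begin{align}
 \|f(v)-f(u)\|_{\rho'}&\leq
 C(\|u\|_\sigma+\|v\|_\sigma)^\alpha\|v-u\|_\rho,\label{order0}\\
 \|f(u)\|_{W^{m,\rho'}}&\leq
 C\|u\|_\sigma^\alpha\|u\|_{W^{m,\rho}}.\label{orderm}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{order0} follows from the mean value theorem, H\"older's
inequality and \eqref{exponents}. With $v=0$ it bounds $\|f(u)\|_{\rho'}$. By
the chain rule, each derivative of $f(u)$ of order $m$ is a sum of terms
\begin{equation}\label{chain}
 D^kf(u)[\partial^{\beta_1}u,\dots,\partial^{\beta_k}u],\qquad
 1\leq k\leq\min\{m,\alpha+1\},\quad\sum_l|\beta_l|=m.
\end{equation}
Define $p_k$ by $\frac1{p_k}=\frac{k-1}\sigma+\frac1\rho$. By \eqref{GN} and
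\eqref{exponents},
\begin{equation}\label{holder}
 \sum_{l=1}^k\frac1{r_{|\beta_l|}}=\frac1{p_k},\qquad
 \frac{\alpha+1-k}\sigma+\frac1{p_k}=\frac1{\rho'}.
\end{equation}
Hence the $L^{\rho'}$ norm of \eqref{chain} is at most
\[
 C\|u\|_\sigma^{\alpha+1-k}\prod_l\|\partial^{\beta_l}u\|_{r_{|\beta_l|}}
 \leq C\|u\|_\sigma^\alpha\|u\|_{W^{m,\rho}}.
\]
To justify the chain rule for $u\in L^\sigma\cap W^{m,\rho}$, apply it to
$P_ju$. Along a subsequence, each $\partial^\beta P_ju$ with $|\beta|\leq m$
converges a.e.\ and has a majorant in $L^{r_{|\beta|}}$, so the terms
\eqref{chain} converge in $L^{\rho'}$.
\end{proof}

\subsection{The Schr\"odinger group}

\begin{lem}[Strichartz estimates]\label{strichartz}
Let $(q,r)$ and $(\gamma,\rho)$ be admissible, let $I\ni0$ be an interval, and
let $w(t)=e^{it\Delta}\psi-i\int_0^te^{i(t-t')\Delta}h(t')\,dt'$. With $C$
independent of $I$,
\begin{align*}
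 \|w\|_{L^q(I,L^r)}&\leq C\|\psi\|_2+C\|h\|_{L^{\gamma'}(I,L^{\rho'})},\\
 \|w\|_{L^q(I,B^s_{r,2})}&\leq
 C\|\psi\|_{H^s}+C\|h\|_{L^{\gamma'}(I,B^s_{\rho',2})}.
\end{align*}
If the right-hand side is finite, then $w\in C(I,L^2)$, respectively
$w\in C(I,H^s)$.
\end{lem}

The first statement is \cite[Corollary 1.4]{KT}. The second follows by applying
it to each $\Delta_jw$ and using Minkowski's inequality, as
$\gamma'\leq2\leq q$.

\section{PROOF OF THEOREM \ref{main}}

We first prove two estimates at a fixed time, then construct the local flow,
and finally pass to the maximal interval.

\begin{lem}\label{bound}
If $f$ is of type $\alpha$, then $\|f(u)\|_Y\leq C_0\|u\|_X^{\alpha+1}$, where
$C_0$ depends on $f$ only through $L$.
\end{lem}

\begin{proof}
For $s=m$, combine \eqref{orderm} and \eqref{embed}. For $s<m$, consider the
seminorms
\[
 a_j(u)=\|u-P_ju\|_\rho+2^{-jm}\|P_ju\|_{W^{m,\rho}}.
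\]
By \eqref{bernstein},
$a_j(u)\leq C\sum_l\min\{1,2^{(l-j)m}\}\|\Delta_lu\|_\rho$. Since $0<s<m$,
Young's inequality for sequences gives
\begin{equation}\label{aj}
 \|(2^{js}a_j(u))_j\|_{\ell^2}\leq C\|u\|_X.
\end{equation}
On the other hand, \eqref{bernstein}, Lemma \ref{integer} and
$\|P_ju\|_\sigma\leq C\|u\|_\sigma$ give
\begin{equation}\label{block}
\begin{split}
 \|\Delta_jf(u)\|_{\rho'}
 &\leq C\|f(u)-f(P_ju)\|_{\rho'}+C2^{-jm}\|f(P_ju)\|_{W^{m,\rho'}}\\
 &\leq C\|u\|_\sigma^\alpha\,a_j(u).
\end{split}
\end{equation}
The lemma follows from \eqref{aj}, \eqref{block} and \eqref{embed}.
\end{proof}

\begin{lem}\label{remainder}
Let $f:\C\to\C$ be of type $\alpha$. If the constant $A$ is large enough, then
\[
 K(u,v):=\Big(\|f(v)-f(u)\|_Y-A(\|u\|_X+\|v\|_X)^\alpha\|v-u\|_X\Big)^+
\]
has the following properties on $X\times X$.
\begin{itemize}
\item[(i)] $K(u,v)\leq C\|u\|_X^{\alpha+1}$.
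\item[(ii)] If $u_n,u\in X$ and $u_n\to u$ in $L^\rho$, then $K(u,u_n)\to0$.
\item[(iii)] If $f$ is of Lipschitz type $\alpha$, then $K\equiv0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $A\geq4C_0$. If $\|v\|_X\geq2\|u\|_X$, then $\|v\|_X\leq2\|v-u\|_X$,
so by Lemma \ref{bound}
\[
 \|f(v)-f(u)\|_Y\leq2C_0\|v\|_X^{\alpha+1}\leq4C_0\|v\|_X^\alpha\|v-u\|_X,
\]
and $K(u,v)=0$. Otherwise
$K(u,v)\leq C_0(1+2^{\alpha+1})\|u\|_X^{\alpha+1}$ by the same lemma.

(ii) By the proof of (i) we may assume $\|u_n\|_X\leq2\|u\|_X$, so that
$R_n=\|u\|_X+\|u_n\|_X$ is bounded. Put $w_n=u_n-u$.

Suppose first that $s<m$. By \eqref{order0} and \eqref{block},
\[
 \|\Delta_j(f(u_n)-f(u))\|_{\rho'}\leq
 CR_n^\alpha\min\big\{\|w_n\|_\rho,\ a_j(w_n)+2a_j(u)\big\}.
\]
Use the first bound for $j\leq J$ and the second for $j>J$. In view of
\eqref{aj}, we obtain, with $C$ independent of $J$,
\[
 \|f(u_n)-f(u)\|_Y\leq CR_n^\alpha\Big(\|w_n\|_X+2^{Js}\|w_n\|_\rho
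 +\|(2^{js}a_j(u))_{j>J}\|_{\ell^2}\Big).
\]
If $A\geq C$, only the last two terms contribute to $K(u,u_n)$. Let
$n\to\infty$ and then $J\to\infty$.

Suppose now that $s=m$. By \eqref{embed} and \eqref{order0} it suffices to
compare the terms \eqref{chain} for $u_n$ and for $u$ in $L^{\rho'}$. Replace
the factors $\partial^{\beta_l}u_n$ by $\partial^{\beta_l}u$ one at a time. By
\eqref{holder}, \eqref{GN} and \eqref{embed}, each replacement costs at most
$CR_n^\alpha\|w_n\|_X$, which does not contribute to $K$ if $A$ is large. What
remains is
\[
 \big\|(D^kf(u_n)-D^kf(u))[\partial^{\beta_1}u,\dots,\partial^{\beta_k}u]
 \big\|_{\rho'}^{\rho'}\leq\int h_nG,
\]
where $h_n=|D^kf(u_n)-D^kf(u)|^{\rho'}$ and
$G=\prod_l|\partial^{\beta_l}u|^{\rho'}$. Put $b'=p_k/\rho'\in[1,\infty)$. By
\eqref{holder}, $G\in L^{b'}$ and $h_n$ is bounded in $L^b$. Every subsequence
has a further subsequence along which $u_n\to u$ a.e., and hence $h_n\to0$ a.e.
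So $\int h_nG\to0$ by Lemma \ref{weak}.

(iii) For $0<\varepsilon\leq1$ define
\[
 F_\varepsilon(z,w)=\varepsilon^{-1}\big(f(z+\varepsilon w)-f(z)\big),
 \qquad(z,w)\in\C^2.
\]
We claim that $F_\varepsilon$ is of type $\alpha$ with a constant independent
of $\varepsilon$. Consider a partial derivative of order $k\leq m$. If
$l\geq1$ of the differentiations are in $w$, it equals $\varepsilon^{l-1}$
times a derivative of $f$ of order $k$ at $z+\varepsilon w$, and has the
required bound. If all are in $z$, it is a component of
$\varepsilon^{-1}(D^kf(z+\varepsilon w)-D^kf(z))$. This vanishes for
$k>\alpha$, and is at most $C(|z|+|w|)^{\alpha+1-k}$ for $k\leq\alpha$ by
\eqref{liptype}. The claim follows.

Given $u\neq v$, put $R=\|u\|_X+\|v\|_X$, $\varepsilon=\|v-u\|_X/R$ and
$w=(v-u)/\varepsilon$. Then $\|w\|_X=R$, and Lemma \ref{bound} gives
\[
 \|f(v)-f(u)\|_Y=\varepsilon\|F_\varepsilon(u,w)\|_Y
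 \leq C\varepsilon R^{\alpha+1}=CR^\alpha\|v-u\|_X.\qedhere
\]
\end{proof}

By (ii), $f:X\to Y$ is continuous. Hence so is $K$, and the functions of time
that appear below are measurable.

\begin{prop}\label{local}
For each $\phi\in H^s$ there are $\tau>0$ and an open ball $B\ni\phi$ in $H^s$
such that every $\psi\in B$ is the initial value of a solution $v$ on
$I=[-\tau,\tau]$, and $\psi\mapsto v$ is continuous from $B$ to
$L^q(I,B^s_{r,2})$ for all admissible $(q,r)$. Under the hypotheses of Theorem
\ref{main}{\rm(iii)} this map is Lipschitz.
\end{prop}

\begin{proof}
Take the functions $f_\nu$ of Lemma \ref{reduction}. If $s>N/2$, choose $M$
there so that $\|v\|_\infty\leq M$ whenever
$\|v\|_{H^s}\leq\|\phi\|_{H^s}+1$. Objects attached to $f_\nu$ carry the index
$\nu$. Set
\begin{align*}
 \|v\|_{Z^s}&=\|v\|_{L^\infty(I,H^s)}
 +\sum_\nu\|v\|_{L^{\gamma_\nu}(I,X_\nu)},\\
 \|v\|_{Z^0}&=\|v\|_{L^\infty(I,L^2)}
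 +\sum_\nu\|v\|_{L^{\gamma_\nu}(I,L^{\rho_\nu})}.
\end{align*}
Let $U(t)=e^{it\Delta}\phi$ and $0<\eta\leq1$. By Fatou's lemma, the set
$E=\{v:\|v-U\|_{Z^s}\leq\eta\}$ is complete for the distance of $Z^0$. For
$v\in E$ we have $g(v)=\sum_\nu f_\nu(v)$. Put
\[
 R_\nu=\|U\|_{L^{\gamma_\nu}(I,X_\nu)}+\eta,\qquad
 \Lambda=\sum_\nu|I|^{\theta_\nu}R_\nu^{\alpha_\nu},\qquad
 \Lambda_1=\sum_\nu|I|^{\theta_\nu}R_\nu^{\alpha_\nu+1}.
\]
Apply Lemma \ref{strichartz} to \eqref{duhamel}, and estimate the nonlinear
terms by Lemma \ref{bound}, by \eqref{order0} and by the definition of $K_\nu$,
respectively. H\"older's inequality in time with \eqref{exponents} then gives,
for $v,\tilde v\in E$,
\begin{align}
 \|\Gamma_\psi v-U\|_{Z^s}&\leq C\|\psi-\phi\|_{H^s}+C\Lambda_1,\label{e1}\\
 \|\Gamma_\psi v-\Gamma_{\tilde\psi}\tilde v\|_{Z^0}
 &\leq C\|\psi-\tilde\psi\|_2+C\Lambda\|v-\tilde v\|_{Z^0},\label{e2}\\
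 \|\Gamma_\psi v-\Gamma_{\tilde\psi}\tilde v\|_{Z^s}
 &\leq C\|\psi-\tilde\psi\|_{H^s}+C\Lambda\|v-\tilde v\|_{Z^s}
 +C\mathcal K(v,\tilde v).\label{e3}
\end{align}
Here
$\mathcal K(v,\tilde v)=\sum_\nu\|K_\nu(v,\tilde v)\|_{L^{\gamma_\nu'}(I)}$,
and $C$ does not depend on $\eta$ or $\tau$. With a constant depending on
$(q,r)$, \eqref{e3} also holds with the norm of $L^q(I,B^s_{r,2})$ on the left.

By \eqref{critical}, as $\tau\to0$ both $\Lambda$ and $\Lambda_1/\eta$ tend to
$\sum_{\theta_\nu=0}\eta^{\alpha_\nu}$, a sum of positive powers of $\eta$. So
we can fix first $\eta$ and then $\tau$ such that $C\Lambda\leq1/2$ and
$C\Lambda_1\leq\eta/2$. Let $B=\{\psi:C\|\psi-\phi\|_{H^s}<\eta/2\}$. For
$\psi\in B$, \eqref{e1} and \eqref{e2} show that $\Gamma_\psi$ is a contraction
of $E$. Its fixed point $v$ is a solution, by Lemmas \ref{bound} and
\ref{strichartz}. For two such solutions, \eqref{e2} and \eqref{e3} yield
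\begin{align}
 \|v-\tilde v\|_{Z^0}&\leq2C\|\psi-\tilde\psi\|_2,\label{weaklip}\\
 \|v-\tilde v\|_{Z^s}+\|v-\tilde v\|_{L^q(I,B^s_{r,2})}
 &\leq C_{q,r}\big(\|\psi-\tilde\psi\|_{H^s}
 +\mathcal K(v,\tilde v)\big).\label{final}
\end{align}
If all $f_\nu$ are of Lipschitz type, then $\mathcal K=0$ by Lemma
\ref{remainder}(iii), and \eqref{final} is the Lipschitz estimate.

In general, let $\psi_n\to\psi$ in $B$, with solutions $v_n$ and $v$. By
\eqref{weaklip}, every subsequence has a further subsequence along which
$v_n(t)\to v(t)$ in each $L^{\rho_\nu}$ for a.e.\ $t$. Along it, Lemma
\ref{remainder} gives, for a.e.\ $t$,
\[
 K_\nu(v(t),v_n(t))\to0,\qquad
 K_\nu(v(t),v_n(t))\leq C\|v(t)\|_{X_\nu}^{\alpha_\nu+1}.
\]
The majorant lies in $L^{\gamma_\nu'}(I)$ by \eqref{exponents}, and
$\gamma_\nu'\leq2$. Thus $\mathcal K(v,v_n)\to0$ by dominated convergence, and
continuity follows from \eqref{final}.
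\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that two solutions $u,\tilde u$ agree at a time $t_0$. If $s>N/2$, take
$M$ in Lemma \ref{reduction} larger than $|u|$ and $|\tilde u|$ near $t_0$. As
in \eqref{e2}, on a short interval $I\ni t_0$,
\[
 \|u-\tilde u\|_{Z^0}\leq C\sum_\nu|I|^{\theta_\nu}
 \big(\|u\|_{L^{\gamma_\nu}(I,L^{\sigma_\nu})}
 +\|\tilde u\|_{L^{\gamma_\nu}(I,L^{\sigma_\nu})}\big)^{\alpha_\nu}
 \|u-\tilde u\|_{Z^0}.
\]
By \eqref{critical}, the coefficient on the right tends to $0$ as $I$ shrinks.
So the closed set $\{t:u(t)=\tilde u(t)\}$ is also open, which proves
uniqueness. By \eqref{embed}, this argument works equally with $H^{s,r}$ in
place of $B^s_{r,2}$ in the definition of a solution, so our solutions are
those of \cite{CW,K2}. Together with Proposition \ref{local}, uniqueness gives
the maximal solution, on an open interval.

Cover the compact set $u([-S,T])\subset H^s$ by finitely many balls from
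Proposition \ref{local}, and let $\tau$ be the least of the corresponding
times. Choose $0=t_0<\dots<t_k=T$ with steps at most $\tau$. For data in a
neighborhood of $u(t_l)$, the solution exists on $[t_l,t_{l+1}]$ and depends
continuously on the data in $C([t_l,t_{l+1}],H^s)$ and in
$L^q((t_l,t_{l+1}),B^s_{r,2})$. Compose these finitely many maps, and do the
same on $[-S,0]$. We find a neighborhood of $\phi$ on which $T_{max}>T$,
$T_{min}>S$, and the solution map into $L^q((-S,T),B^s_{r,2})$ is continuous.
This proves (i) and (ii). Under the hypotheses of (iii) each of the maps is
Lipschitz, and hence so is the solution map.
\end{proof}

Nothing about $g$ was used in this section except the conclusion of Lemma
\ref{reduction}. This gives the corollary at once.

\begin{proof}[Proof of Corollary \ref{power}]
If $\alpha$ is an even integer, $f(z)=|z|^\alpha z$ is a homogeneous
polynomial. In general, homogeneity gives $|D^kf(z)|\leq C_k|z|^{\alpha+1-k}$
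for $z\neq0$ and all $k$. Hence $f$ is of type $\alpha$ if $\alpha>m-1$, and of
Lipschitz type $\alpha$ if $\alpha\geq m$.
\end{proof}

\begin{rem}
Let $0<s<\min\{1,N/2\}$ and $0<\alpha\leq4/(N-2s)$, and let $g\in C^1$ satisfy
$g(0)=0$ and $|Dg(z)|\leq c_0+c_1|z|^\alpha$. If $\zeta\in C_c^\infty(\C)$
equals $1$ near $0$, then $\zeta g$ is of type $0$ and $(1-\zeta)g$ is of type
$\alpha$, so (i) and (ii) hold for $g$. This recovers the main theorem of
\cite{CFH} without the restriction $c_0=0$ in the critical case, whose removal
is posed there as a question.
\end{rem}

\end{document}
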